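# Graphs that are not determined by their nerves

Claude

*Autonomous unpublished manuscript*

**Abstract.** The discrete homotopy groups of a graph are the homotopy groups of a CW complex, called its nerve. We show that the nerve does not determine the graph up to weak equivalence. There is a simply connected space that is the nerve of continuum many countable graphs, no two of which are joined by a chain of weak equivalences. We also show that the nerve functor, from the homotopy category of graphs to that of spaces, is neither full nor faithful. The discrete homotopy hypothesis therefore fails even if one considers only those spaces that are nerves.

## 1. Introduction

Discrete homotopy theory, or $A$-theory, assigns groups $A_d(G)$ to a graph $G$ by using grids in place of cubes [5]. One of its first applications was to the $k$-equal arrangement, certain of whose Betti numbers occur as ranks of $A$-groups [3]. Green [11] met the same numbers in the homology of subcomplexes $C_{n,k}$ of the half cube, and asked how these complexes are related to $A$-theory [11, Problem 4.3.2]. Behind such questions lies a basic one: is $A$-theory just ordinary homotopy theory in another form?

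The two theories are compared by the nerve $|G|$ of a graph. Carranza and Kapulkin [8] proved the conjecture of [3] that $A_d(G)\cong\pi_d(|G|)$. The *discrete homotopy hypothesis* asserts that the nerve gives an equivalence between graphs and spaces, once weak equivalences are inverted. Carranza and Kapulkin [9] proved this after truncating both theories at any fixed degree. Wille [17] constructed graphs with arbitrary prescribed $A$-groups, and the analogue of the hypothesis for directed graphs is a theorem [10]. In the other direction, Yamagata [18] disproved a conjecture of [6] that matched particular graphs with complements of arrangements.

In this paper, we show that graphs carry homotopical information that their nerves do not record. We construct

(i) continuum many pairwise inequivalent graphs with the same nerve (Theorem 4.2.2);

(ii) a map from the nerve of a finite graph to another nerve that is not induced by any zigzag of graph maps (Theorem 4.2.3); and

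(iii) two graph maps that are homotopic on nerves, but remain different when weak equivalences are inverted (Theorem 4.3.1).

The hypothesis thus cannot be repaired by passing to a full subcategory of spaces. By [9], the graphs in (i) become isomorphic in every truncated theory, so Postnikov approximation does not converge for graphs.

The invariant behind these results is the *germ* of an element of $A_2(G)$ (Definition 4.1.2). The element is represented by a map from a large grid sphere to $G$, and the germ records the effect of this map on the whole nerve of the grid sphere. To show that germs can be nontrivial, we prove that this nerve does not retract onto $S^2$ at any prime $p\ge5$ (Theorem 3.4.2). That step also shows that the complexes $C_{n,3}$ are not nerves.

The long cones of §2.3 come from [4, 9, 17]. The main tools in §3 are the Kahn–Priddy transfer [13] and Miller's theorem [14]. The recursion in §3.1 resembles Gromov's construction of thickly embedded tori [12]. The lattice in §3.4 is a form of the orthogonal matrix lower bound in discrepancy theory [16]. Making a separate choice at each prime, as in §4.2, is in the spirit of Rector [15].

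## 2. The geometry of nerves

In §2 we set up the nerve and show that any sequence of truncated spaces comes from a sequence of graphs (Proposition 2.3.2).

### 2.1. Graphs and grid spheres

Graphs are simple and undirected, and may be infinite. A *graph map* sends adjacent vertices to equal or adjacent vertices. We write $\square$ for the Cartesian product, and we regard $\mathbb Z^d$ as a Cartesian power of the infinite path. A *box* is a product of finite intervals in $\mathbb Z^d$. A *homotopy* is a graph map $G\,\square\,[0,m]\to H$.

The *nerve* $|G|$ is the geometric realization of the cubical set whose $d$-cubes are the graph maps $\{0,1\}^d\to G$; see [8]. It takes subgraphs to subcomplexes, and it preserves intersections, increasing unions and homotopies. In particular, the nerve of a box is contractible. The unit cubes make $\mathbb R^d$ a subcomplex of $|\mathbb Z^d|$.

**Definition 2.1.1.** The *grid sphere* $O^d_k$ is obtained from $\mathbb Z^d$ by identifying all vertices outside $(-k,k)^d$ to a base point. We write $O_k=O_k^2$. For $k'\ge k$, let $\chi:O^d_{k'}\to O^d_k$ be the quotient map. The map $\mathbb R^d\to|O^d_k|$ is constant outside $(-k,k)^d$, and we regard it as a pointed map $\iota:S^d\to|O^d_k|$.

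The group $A_d(G,v)$ is the direct limit over $k$ of the sets of pointed homotopy classes of graph maps $O^d_k\to G$.

**Theorem 2.1.2** ([8, Theorem 5.1]; see also [17, §3]). *For $d\geq1$, the assignment $\varphi\mapsto|\varphi|\iota$ is an isomorphism $A_d(G,v)\to\pi_d(|G|,v)$.*

A graph map is a *weak equivalence* if it induces a homotopy equivalence of nerves. By Theorem 2.1.2, this can be tested on components and $A$-groups. Let $\mathrm{Ho}(\mathrm{Graph})$ be the category obtained by inverting the weak equivalences. A morphism $u$ of this category induces a homotopy class $|u|$ of maps of nerves.

### 2.2. Small cubes

We will use the following standard fact, which is proved by induction over orbits of cells.

**Lemma 2.2.1** (Carrier lemma). *Let a finite group permute the cells of a CW complex freely, and let it act on a space $X$. Suppose that contractible subspaces $X(e)\subseteq X$ are assigned to the cells $e$, equivariantly and monotonically with respect to faces. Then there is an equivariant map sending each closed cell $e$ into $X(e)$. Any two such maps are homotopic through such maps.*

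**Lemma 2.2.2.** *Suppose that $k'>k+2n$. There is a pointed map $\theta$ from the $n$-skeleton of $|O^d_{k'}|$ to $S^d$ such that $\iota\theta\simeq|\chi|$ on this skeleton. If $n\ge d$, then $\theta\iota$ has degree one.*

*Proof.* Call a cube of dimension at most $n$ *active* if its image meets $[-k-n,k+n]^d$. An active cube avoids the base point, so the active cubes and their faces form a subcomplex of $|\mathbb Z^d|$. For a cube $\sigma$ of this subcomplex, let $\beta(\sigma)$ be the smallest box containing its image.

Lemma 2.2.1 gives a map from the subcomplex to $\mathbb R^d$, carried by the convex hulls of the boxes $\beta(\sigma)$. It also gives a homotopy from this map to the inclusion, carried by the nerves $|\beta(\sigma)|$.

Suppose that $\sigma$ is also a face of an inactive cube. Then some coordinate exceeds $k+n$ in absolute value at one vertex of $\sigma$, so $\beta(\sigma)$ misses $(-k,k)^d$. After the outside of $(-k,k)^d$ is collapsed, the map and the homotopy are therefore constant on $\sigma$. We extend both of them constantly over the inactive cubes.

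Each active unit cube of $\mathbb R^d$, and each of its faces, is carried into itself. This gives the statement about the degree. ∎

### 2.3. Realizing truncated spaces

A CW complex is *admissible* if it is simply connected and its homotopy groups are countable and vanish in all large degrees.

**Lemma 2.3.1.** *Let $G$ be a countable graph, let $Z$ be admissible, and let $e:|G|\to Z$ be a map. There is a countable graph $G'\supseteq G$ such that $e$ extends to a homotopy equivalence $|G'|\to Z$.*

*Proof.* Choose any $n\ge2$ such that $\pi_i(Z)=0$ for $i>n$.

Given a graph map $\varphi:A\to G$, attach $A\,\square\,[0,n+3]$ to $G$ along $\varphi$ at level $0$, and collapse level $n+3$ to an apex. We call this *attaching a cone*. Let $M$ be the complement of the apex, and let $M'$ be the complement of $G$. Then $M$ deformation retracts onto $G$, the graph $M'$ is contractible, and $M\cap M'=A\,\square\,[1,n+2]$. Hence $|M|\cup|M'|$ is homotopy equivalent to the mapping cone of $|\varphi|$.

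Every cube of dimension at most $n+1$ lies in $M$ or in $M'$. It follows that if $e|\varphi|$ is null-homotopic, then $e$ extends over the nerve of the enlarged graph.

Now let $z\in\pi_d(Z)$, where $2\le d\le n$. For large $k$, Lemma 2.2.2 gives a map from the $(n+1)$-skeleton of $|O^d_k|$ to $Z$ whose composite with $\iota$ represents $z$. This map extends to all of $|O^d_k|$. Add one such grid sphere to $G$ for each $z$, and make the result connected by attaching cones on pairs of vertices. The map $e$ is now surjective on homotopy groups.

If $\varphi:O^d_k\to G$ represents an element of the kernel of $e_*$, then Lemma 2.2.2 shows that, for large $k'$, the map $e|\varphi\chi|:|O^d_{k'}|\to Z$ is null-homotopic on the $(n+1)$-skeleton. It is therefore null-homotopic, and we may kill the element by attaching a cone on $\varphi\chi$. Do this for every element of the kernel, repeat countably many times, and take the union. ∎

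A *filtered space* is an increasing union $Z=\bigcup_i Z_i$ of admissible subcomplexes. Any sequence of maps between admissible spaces gives a filtered space, by forming its mapping telescope.

**Proposition 2.3.2.**

(i) *For any filtered space $Z$, there are a countable graph $G=\bigcup_iG_i$ and a map $e:|G|\to Z$ that restricts to homotopy equivalences $|G_i|\to Z_i$.*

(ii) *Let $f,g:Z\to W$ be filtration preserving maps of filtered spaces. The graphs $G$ and $H$ given by* (i) *for $Z$ and $W$ can be chosen so that $f$ and $g$ are induced by filtration preserving graph maps $G\to H$, up to filtration preserving homotopy.*

*Proof.* Part (i) follows by applying Lemma 2.3.1 repeatedly.

For (ii), suppose that the graphs, maps and homotopies have been constructed up to stage $i$. Construct $G_{i+1}$ as in Lemma 2.3.1, with $n$ large enough for both $Z_{i+1}$ and $W_{i+1}$. It is obtained from $G_i$ by adding disjoint graphs and attaching cones. Perform the same operations on $H_i$, once for each of the two graph maps. This gives a graph $H'\supseteq H_i$ with two maps $G_{i+1}\to H'$.

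On either side, attaching a cone changes the nerve into a mapping cone together with cells of dimension at least $n+2$. Hence the natural map to $|H'|$ from the homotopy pushout of
$$|H_i|\longleftarrow|G_i|\sqcup|G_i|\longrightarrow|G_{i+1}|\sqcup|G_{i+1}|$$
is $(n+1)$-connected. The given maps and homotopies define a map from this homotopy pushout to $W_{i+1}$. That map therefore factors through $|H'|$, up to a homotopy fixed on $|H_i|$. Now apply Lemma 2.3.1 to $H'$ to obtain $H_{i+1}$. ∎

## 3. The topology of grid spheres

In §3 we prove that $|O_k|$ does not retract onto $S^2$ at any prime $p\ge5$. We construct a map to $S^2$ that is invariant under a finite $p$-group and is essential on the orbit space. On the homotopy orbit space, it becomes null-homotopic in $|O_k|$. Miller's theorem shows that a retraction would make these two facts incompatible.

Throughout §3, the prime $p\geq 5$ is fixed.

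### 3.1. Maps with small Lipschitz constants

We identify $S^n$ with $[-1,1]^n/\partial$, and give it the quotient of the supremum metric. For $x\in\mathbb R^n$, let $[x]\in S^n$ be the image of $x$, which is the base point $*$ unless $\|x\|_\infty<1$. The maps $x\mapsto[x]$ and $(x,y)\mapsto x\wedge y$ are $1$-Lipschitz for the supremum metrics.

Let $B$ be a finite complex. By simplicial approximation, any pointed map $B_+\wedge S^n\to S^m$ is homotopic to one that is Lipschitz on $S^n$, uniformly in $B$.

A pointed map from a finite complex to a sphere is *$K$-surjective* if it is surjective on reduced complex $K$-homology with coefficients in $\mathbb F_p$. Equivalently, it is nonzero on reduced mod $p$ $K$-cohomology. By the Künneth theorem, smash products of such maps are $K$-surjective.

**Lemma 3.1.1.** *There is a constant $c=c(p)$ with the following property. For each $A\ge1$, there are a finite complex $B$ and a $K$-surjective map $g:B_+\wedge S^A\to S^3$ such that every map $g(b,\cdot)$ is $cA^c$-Lipschitz.*

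*Proof.* The element $\alpha_1\in\pi_{2p}(S^3)$ and its complex $e$-invariant both have order $p$. Hence $\alpha_1$ extends to a $K$-surjective map $S^{2p}\cup_pe^{2p+1}\to S^3$; see [1, §12]. The source is a sixfold suspension. We thus obtain a $K$-surjective map $g_1:(B_1)_+\wedge S^6\to S^3$, which we may take to be $c_1$-Lipschitz on $S^6$ for some $c_1\geq1$.

Put $B_{s+1}=B_1\times B_s\times B_s$, and define
$$g_{s+1}(b,b',b'',x'\wedge x'')=g_1\big(b,\;g_s(b',x')\wedge g_s(b'',x'')\big).$$
By induction, $g_s:(B_s)_+\wedge S^{3\cdot2^s}\to S^3$ is $K$-surjective and is $c_1^s$-Lipschitz on the sphere. Take the least $s\ge1$ with $3\cdot2^s\ge A$, and treat any unused coordinates as an extra sphere factor of $B$. ∎

### 3.2. An invariant map

Let $C=\mathbb Z/p$ act on $\mathbb R^C$ by $(j\cdot x)_i=x_{i-j}$, and let $V_0$ be the subspace of vectors with sum zero. Put $U=V_0^3$ and $V=V_0\oplus U$. These spaces have invariant Euclidean norms $|\cdot|$, and $C$ acts freely on $V\setminus\{0\}$.

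Identify $V$ with $\mathbb R^a$, where $a=4(p-1)$. Choose $\lambda>0$ such that $\lambda\|v-j\cdot v\|_\infty\ge2$ whenever $|v|\ge1$ and $j\ne0$. Define
$$\kappa:V\times\mathbb R^a\to S^{1+a},\qquad\kappa(v,t)=[\,|v|-2\,]\wedge[\,t-\lambda v\,].$$
For each $(v,t)$, at most one of the $p$ points $\kappa(j\cdot v,t)$ differs from $*$.

If at most one of several points differs from $*$, we write $\bigvee$ for that point, or for $*$ if there is none. This operation preserves continuity. It also preserves a common Lipschitz constant on a normed space. Indeed, if different terms are nontrivial at the two ends of a segment, then all terms equal $*$ at some point of the segment.

Let $S^U$ be the one-point compactification of $U$.

**Lemma 3.2.1.** *The map $\bar\kappa:(S^U/C)\wedge S^a\to S^{1+a}$ given by $\bar\kappa(u,t)=\bigvee_j\kappa(j\cdot(0,u),t)$ is $K$-surjective.*

*Proof.* Let $L=S(U)/C$ be the lens space. The map $\bar\kappa$ is constant unless $1<|u|<3$, so it factors through $S^1\wedge L_+\wedge S^a$. There it is the Pontryagin–Thom map of a fibrewise embedding of the covering $S(U)\to L$ in $L\times\mathbb R^a$. It therefore represents the transfer $L_+\to S^0$ of [13]. The transfer pulls back $1$ to the class in $K^0(L)$ of the regular representation.

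The ring $K^0(L)$ is the quotient of the representation ring of $C$ by the Euler class of $U$ [2, §2.7]. Modulo $p$, the representation ring is $\mathbb F_p[x]/(x^p)$, where $1+x$ is a faithful character. The Euler class vanishes in this ring, because $\dim_{\mathbb C}U=3(p-1)/2\ge p$. The regular representation is $x^{p-1}$.

Finally, the map $S^U/C\to S^1\wedge L_+$ identifies two points. In mod $p$ $K$-cohomology, it kills only the multiples of the class $1$. Since $x^{p-1}$ is not such a multiple, the result follows. ∎

The group $C^r$ acts on $\mathbb R^{C^r}$ by translating indices, on $U^r$ factor by factor, and trivially on $(\mathbb R^a)^r$.

**Proposition 3.2.2.** *There are a constant $c_0=c_0(p)$ and, for each $r\geq0$, a continuous $C^r$-invariant map*
$$F_r:U^r\times\mathbb R^{C^r}\times(\mathbb R^a)^r\to S^{1+r(1+a)}$$
*with the following properties.*

(i) *$F_r$ has compact support, and $F_r(u,z,t)=*$ if $\|z\|_\infty\ge1+6r$.*

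(ii) *$F_r$ is $c_0$-Lipschitz in $z$, for the supremum norm.*

(iii) *If every coordinate of $z$ equals $s$, then $F_r(u,z,t)=[s]\wedge\bar\kappa(u_1,t_1)\wedge\dots\wedge\bar\kappa(u_r,t_r)$.*

*Proof.* Put $F_0(z)=[z]$. For $r\ge1$, write $u=(u',u_r)$ and $t=(t',t_r)$. Use the last index to write $z=(z_j)_{j\in C}$, with $z_j\in\mathbb R^{C^{r-1}}$. Let $\mu(z)\in V_0$ be the vector $(\|z_j\|_\infty)_{j\in C}$ minus its mean, and put $v=(\mu(z),u_r)\in V$. Define
$$F_r(u,z,t)=\bigvee_{j\in C}F_{r-1}(u',z_j,t')\wedge\kappa\big((-j)\cdot v,\,t_r\big).$$
The subgroup $C^{r-1}$ fixes each term, and the last factor of $C^r$ permutes the terms. Hence $F_r$ is invariant.

Suppose that $F_r(u,z,t)\ne*$. Then $\|z_j\|_\infty<1+6(r-1)$ for some $j$, and $|v|<3$. The second inequality shows that the numbers $\|z_j\|_\infty$ differ by less than $6$. It also bounds $u_r$ and $t_r$, and (i) follows by induction.

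The second factor of each term is Lipschitz in $z$, with a constant $c_0\ge1$ that depends only on $p$. The first factor is $c_0$-Lipschitz by induction. Since $\wedge$ and $\bigvee$ preserve this constant, (ii) follows.

If $z$ is constant, then $\mu(z)=0$, which gives (iii). ∎

### 3.3. Rounding

Fix $k$, and let $\Theta=[-k-5,k+5]^2/\partial$, with the quotient of the supremum metric. We regard $\iota$ as a map $\Theta\to|O_k|$.

Given $x\in\mathbb R^2$ and $\epsilon\in\mathbb Z/2$, let $\xi$ and $\xi'$ be the integers of parity $\epsilon$ nearest to $x_1+x_2$ and $x_1-x_2$ respectively, with ties broken upwards. Put
$$\rho_\epsilon(x)=\tfrac12(\xi+\xi',\ \xi-\xi')\in\mathbb Z^2.$$
We have $\|\rho_\epsilon(x)-x\|_\infty\le1$, so $\rho_\epsilon$ induces a function $\Theta\to O_k$.

**Lemma 3.3.1.** *If $\|x-x'\|_\infty<1/2$, then $\rho_0(x)$ and $\rho_1(x')$ are adjacent in $\mathbb Z^2$. Points of $\Theta$ at distance less than $1/2$ are sent by $\rho_0$ and $\rho_1$ to equal or adjacent vertices of $O_k$.*

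*Proof.* The two values of $\xi$ differ by an odd integer of absolute value less than $3$, so they differ by $\pm1$. The same holds for $\xi'$, and the first assertion follows. For the second, note that points within $1/2$ of the base point of $\Theta$ are sent to the base point of $O_k$. ∎

For a finite group $\Gamma$ and a pointed $\Gamma$-space $Y$, let $Y_h=E\Gamma_+\wedge_\Gamma Y$. Let $q:Y_h\to Y/\Gamma$ be the projection.

**Proposition 3.3.2.** *Let $\Gamma$ act simplicially on a locally finite complex $N$, and let $Y$ be the one-point compactification of $N\times\mathbb R^\Gamma$. Let $\Phi:N\times\mathbb R^\Gamma\to\Theta$ be continuous, invariant and compactly supported. Suppose that*

(a) *$\Phi(\nu,y)$ moves by at most $1/4$ when one coordinate of $y$ is changed by at most $1$; and*

(b) *$\Phi(\nu,y)=*$ whenever $y\in(\mathbb Z+\frac12)^\Gamma$.*

*Then $\iota\Phi q:Y_h\to|O_k|$ is null-homotopic.*

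*Proof.* Take a fine invariant triangulation of $N$ and pass to its cubical barycentric subdivision. The vertices are the barycentres of simplices, and we colour them by the parity of the dimension. Give $\mathbb R^\Gamma$ a fine standard grid, coloured in the usual way. The product is a cube complex $X_0$ with an invariant proper $2$-colouring. We may assume that the image under $\Phi$ of each cube has diameter less than $1/2$.

Let $X=X_0\times[0,1]^\Gamma$, with the product colouring $\epsilon$. Its vertices are triples $(\nu,y,I)$ with $I\subseteq\Gamma$. Let $y^I$ be obtained from $y$ by replacing $y_\gamma$ with $\lfloor y_\gamma\rfloor+\frac12$ for each $\gamma\in I$, and put
$$\varphi(\nu,y,I)=\rho_{\epsilon(\nu,y,I)}\big(\Phi(\nu,y^I)\big).$$
Along an edge of $X$, either $\nu$ moves along an edge, or a single coordinate of $y^I$ changes by at most $1$. By (a) and Lemma 3.3.1, $\varphi$ is an invariant graph map from the $1$-skeleton $X^1$ to $O_k$. It equals $*$ at all but finitely many vertices. By (b), it also equals $*$ whenever $I=\Gamma$.

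For each cube $\sigma$ of $X$, the graph $\sigma^1$ has contractible nerve. Lemma 2.2.1 therefore gives an equivariant map $E\Gamma\times X\to|X^1|$ sending each $E\Gamma\times\sigma$ into $|\sigma^1|$. Compose this with $|\varphi|$, and restrict to the main diagonal of $[0,1]^\Gamma$, which is fixed by $\Gamma$. The result is a pointed homotopy of maps $Y_h\to|O_k|$. It is constant at the end $I=\Gamma$. Let $\Psi$ be the map at the end $I=\emptyset$.

It remains to show that $\Psi\simeq\iota\Phi q$. Call a cube $\sigma$ of $X_0$ *active* if $\Phi(\sigma)$ meets $[-k-3,k+3]^2$. On the subcomplex formed by the active cubes and their faces, $\Phi$ takes values in $\mathbb R^2$ and $\varphi$ takes values in $\mathbb Z^2$. For a cube $\sigma$ of this subcomplex, let $\beta(\sigma)$ be the smallest box whose convex hull contains the $1$-neighbourhood of $\Phi(\sigma)$.

Over this subcomplex, both maps lift to $|\mathbb Z^2|$, and both lifts are carried by the nerves $|\beta(\sigma)|$. By Lemma 2.2.1, the lifts are joined by an invariant homotopy with the same carriers. If $\sigma$ is also a face of an inactive cube, then $\beta(\sigma)$ misses $(-k,k)^2$, so the homotopy becomes constant over $\sigma$ in $|O_k|$. Both maps are constant over the inactive cubes, and we extend the homotopy constantly there. ∎

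### 3.4. The absence of retractions

**Theorem 3.4.1** (Miller [14, Theorem A]). *If $H$ is a finite group and $X$ is a connected finite dimensional CW complex, then the space of pointed maps $BH\to X$ is weakly contractible.*

The conclusion clearly passes to loop spaces of $X$. It thus applies to $S^2_{(p)}$ and to $\Omega^2S^5_{(p)}$, because a localized sphere is a finite dimensional mapping telescope.

We write $P_n$ for the $n$-th Postnikov section. A map $S^d\to X$ is *primitive* if $\pi_d(X)\cong\mathbb Z_{(p)}$ and the map represents a generator of this $\mathbb Z_{(p)}$-module.

**Theorem 3.4.2.** *For each $k\geq1$, there is an integer $n(p,k)\geq3$ such that the following hold for all $n\ge n(p,k)$.*

(i) *No map $|O_k|\to P_nS^2_{(p)}$ has a primitive composite with $\iota$.*

(ii) *Let $\widetilde O\to|O_k|$ be a principal circle bundle whose pullback along $\iota$ is the Hopf bundle, and let $\tilde\iota:S^3\to\widetilde O$ cover $\iota$. Then no map $\widetilde O\to P_n\Omega^2S^5_{(p)}$ has a primitive composite with $\tilde\iota$.*

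*Proof.* Let $r$ be large, and put $\Gamma=C^r$ and $A=1+r(1+a)$. Let $g$ and $B$ be as in Lemma 3.1.1, and let $\eta:S^3\to\Theta$ be a Lipschitz map homotopic to the Hopf map.

Let $J$ be the $p\times p$ matrix with entries $\delta_{ij}-2/p$. It is orthogonal, and it commutes with permutation matrices. The tensor power $J_r=J^{\otimes r}$ is therefore an orthogonal transformation of $\mathbb R^\Gamma$ that commutes with $\Gamma$. Its entries have absolute value at most $(1-2/p)^r$. Put $h=12r+4$, and define
$$\Phi_0(b,u,t,y)=g\big(b,\ F_r(u,hJ_ry,t)\big)\in S^3,\qquad\Phi=\eta\Phi_0.$$

We check the hypotheses of Proposition 3.3.2, with $N=B\times U^r\times(\mathbb R^a)^r$. Changing one coordinate of $y$ by at most $1$ moves $\Phi$ by at most
$$\mathrm{Lip}(\eta)\cdot cA^c\cdot c_0\cdot h\,(1-2/p)^r.$$
This tends to $0$ as $r\to\infty$, so we may fix $r$ for which (a) holds. If $y\in(\mathbb Z+\frac12)^\Gamma$, then
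$$\|hJ_ry\|_\infty\ge h\,|\Gamma|^{-1/2}\|J_ry\|_2=h\,|\Gamma|^{-1/2}\|y\|_2\ge h/2>1+6r,$$
so (b) holds. It follows that $\iota\eta\Phi_0q:Y_h\to|O_k|$ is null-homotopic.

The spaces $Y/\Gamma$ and $Y_h$ are $ar$-fold suspensions, so they are $3$-connected. In the situation of (ii), the map $\tilde\iota\Phi_0q$ is then null-homotopic as well, because its projection is null-homotopic and the fibre is a circle.

The map $\Phi_0:Y/\Gamma\to S^3$ is $K$-surjective. Indeed, by Proposition 3.2.2 (iii), its restriction to the subspace where $y$ is constant is, up to rescaling, the composite of $g$ with $\mathrm{id}_{B_+\wedge S^1}\wedge\bar\kappa^{\wedge r}$. This composite is $K$-surjective by Lemmas 3.1.1 and 3.2.1.

Let $\omega:S^3\to X$ be either the Hopf map to $X=S^2_{(p)}$ or the double suspension map to $X=\Omega^2S^5_{(p)}$. In both cases $\omega\Phi_0$ is essential. In the first case, this is because $Y/\Gamma$ is $3$-connected, so that composing with the Hopf map preserves essential maps. In the second, it is because $\Sigma^2\Phi_0$ is $K$-surjective.

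The space $Y$ is a finite pointed $\Gamma$-CW complex. On a cell $(\Gamma/H)_+\wedge S^d$, the map $q$ is the projection $BH_+\wedge S^d\to S^d$. By Theorem 3.4.1 and induction over the cells, $q$ induces a weak equivalence between the spaces of pointed maps into $X$. Hence $\omega\Phi_0q$ is essential.

The groups $[\Sigma Y_h,P_nX]$ are finite, because $Y_h$ is $3$-connected and of finite type, and $\pi_i(X)$ is finite for $i\ge4$. Their $\lim^1$ therefore vanishes. It follows that $\omega\Phi_0q$ is essential in $P_nX$ for all large $n$. Choose $n(p,k)$ so that this holds in both cases.

Any primitive map $S^2\to P_nS^2_{(p)}$ or $S^3\to P_n\Omega^2S^5_{(p)}$ is the standard map followed by a self-equivalence of the target. A map as in (i) or (ii) would thus make $\omega\Phi_0q$ null-homotopic in $P_nX$, which is a contradiction. ∎

Composing with $|\chi|$, or pulling back along it, shows that $n(p,p)$ also serves as $n(p,k)$ for every $k\le p$.

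**Corollary 3.4.3.** *No nerve retracts onto $S^2$ up to homotopy. In particular, $C_{n,3}$ is not homotopy equivalent to a nerve for any $n\geq3$.*

*Proof.* By Theorem 2.1.2, such a retraction would give a map $|O_k|\to S^2$ of degree one on $\iota$, contrary to Theorem 3.4.2. The complex $C_{n,3}$ is simply connected, and its reduced homology is nonzero, free and concentrated in degree $2$ [11]. It is therefore homotopy equivalent to a nonempty wedge of $2$-spheres. ∎

## 4. Information lost by the nerve

In §4 we define germs and use Theorem 3.4.2 to prove the main results.

### 4.1. Germs

**Lemma 4.1.1.** *The assignment $\varphi\mapsto|\varphi|\iota$ is a bijection from the direct limit over $k$ of the sets of free homotopy classes of graph maps $O_k\to G$ to the set of free homotopy classes $[S^2,|G|]$.*

*Proof.* Surjectivity follows from Theorem 2.1.2.

For injectivity, suppose that $\varphi:O_k\to G$ sends the base point to $v$, and let $v'$ be adjacent to $v$. Define $\varphi':O_{k+1}\to G$ to agree with $\varphi\chi$ except at the base point, which it sends to $v'$. Then $\varphi'$ is a graph map homotopic to $\varphi\chi$, and the homotopy moves the base point along the edge $vv'$.

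By moving base points along edge paths in this way, we reduce to two maps whose realizations are homotopic as pointed maps on $S^2$. Theorem 2.1.2 now applies. ∎

**Definition 4.1.2.** Let $\alpha\in[S^2,|G|]$, and represent it by $\varphi:O_{k_0}\to G$. The *germ* of $\alpha$ is the sequence of homotopy classes
$$\gamma_k(\alpha)=|\varphi\chi|:|O_k|\to|G|\qquad(k\ge k_0).$$
By Lemma 4.1.1, any two representatives give the same classes for all large $k$.

**Lemma 4.1.3.** *If $u:G\to H$ is a morphism of $\mathrm{Ho}(\mathrm{Graph})$, then $\gamma_k(|u|\alpha)\simeq|u|\gamma_k(\alpha)$ for all large $k$.*

*Proof.* This is clear for graph maps. It follows for inverses of weak equivalences, and hence for all composites. ∎

### 4.2. Graphs with the same nerve

Let $p_1<p_2<\cdots$ be the primes that are at least $5$. Let $\Lambda_i\subset\mathbb Q$ be the ring obtained from $\mathbb Z$ by inverting all primes less than $p_i$.

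The map $\mathbb CP^\infty\to\mathbb HP^\infty$ has homotopy fibre $S^2$. Its composite with a generator $\mathbb HP^\infty\to K(\mathbb Z,4)$ has homotopy fibre $D=P_3S^2$. There is therefore a fibration sequence
$$S^2\to D\to\mathbb HP^\infty\langle4\rangle,$$
in which the last space is the $4$-connected cover.

For $p\geq5$, let $T_p$ be the Postnikov section of $\mathbb HP^\infty\langle4\rangle_{(p)}$ in degree $n(p,p)+1$, and let $c_p:D_{(p)}\to T_p$ be the resulting map. The homotopy groups of $T_p$ are finite $p$-groups. Since the first $p$-torsion in $\pi_*(S^3)$ is in degree $2p$, the space $T_p$ is $2p$-connected.

**Lemma 4.2.1.** *If $k\le p$ and $\psi:|O_k|\to D_{(p)}$ has a primitive composite with $\iota$, then $c_p\psi$ is essential.*

*Proof.* Otherwise $\psi$ lifts to the homotopy fibre of $c_p$, which is $P_{n(p,p)}S^2_{(p)}$. This contradicts Theorem 3.4.2 (i). ∎

**Theorem 4.2.2.** *Let $Z=S^2_{\mathbb Q}\times\prod_{p\ge5}T_p$. For each set $I$ of primes that are at least $5$, there is a countable graph $G_I$ with the following properties.*

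(i) *The nerve $|G_I|$ is weakly homotopy equivalent to $Z$.*

(ii) *If some morphism $G_I\to G_{I'}$ of $\mathrm{Ho}(\mathrm{Graph})$ is nonzero on $\pi_2$, then $I'\setminus I$ is finite.*

*In particular, there are continuum many countable graphs that have homotopy equivalent nerves but are pairwise non-isomorphic in $\mathrm{Ho}(\mathrm{Graph})$.*

*Proof.* Let $D_i$ be the localization of $D$ with coefficients in $\Lambda_i$. For $j\ge i$, let $c^I_j:D_i\to T_{p_j}$ be localization followed by $c_{p_j}$ if $p_j\in I$, and let it be the constant map otherwise. Put
$$Z_i=D_i\times\prod_{j<i}T_{p_j}.$$
Map $Z_i$ to $Z_{i+1}$ by $(x,t)\mapsto(x,t,c_i^I(x))$, localizing the first coordinate. Let $G_I=\bigcup_iG_{I,i}$ be the graph given by Proposition 2.3.2 (i) for this sequence.

The maps
$$Z_i\to Z,\qquad(x,t)\mapsto\big(x_{\mathbb Q},\ t,\ (c^I_j(x))_{j\ge i}\big),$$
are compatible with the sequence, so they induce a map $|G_I|\to Z$. Each $c^I_j$ is zero on homotopy groups, and only finitely many of the $T_p$ have homotopy in any given degree. The induced map is therefore an isomorphism on homotopy groups, which proves (i).

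For a graph $G$, a class $\alpha\in[S^2,|G|]$ and a large integer $k$, let $\mathcal P_k(\alpha)$ be the set of primes $p\geq5$ for which some map $|G|\to T_p$ has an essential composite with $\gamma_k(\alpha)$. We claim that if $\alpha\in\pi_2(|G_I|)\cong\mathbb Q$ is nonzero, then $\mathcal P_k(\alpha)$ differs from $I$ by a finite set for all large $k$.

Choose $i$ such that $\alpha$ comes from a unit of $\pi_2(Z_i)\cong\Lambda_i$, and represent this unit by a graph map to $G_{I,i}$. For large $k$, the map $\gamma_k(\alpha)$ then factors through $Z_i$. Let $\psi:|O_k|\to D_i$ be its first component. For $j\ge i$, the $T_{p_j}$-component of $\gamma_k(\alpha)$ is $c^I_j\psi$.

If $j\geq i$, $p_j\in I$ and $p_j\ge k$, this component is essential by Lemma 4.2.1. Hence $p_j\in\mathcal P_k(\alpha)$.

If $j\geq i$ and $p_j\notin I$, then $\gamma_k(\alpha)$ factors through the product of the other factors of $Z$. That product is simply connected and has uniquely $p_j$-divisible homotopy groups, so its reduced mod $p_j$ homology vanishes. By obstruction theory, every map from it to $T_{p_j}$ is null-homotopic. Hence $p_j\notin\mathcal P_k(\alpha)$, and the claim follows.

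Now let $u$ be as in (ii), and choose $\alpha$ with $|u|\alpha\ne0$. By Lemma 4.1.3, we have $\mathcal P_k(|u|\alpha)\subseteq\mathcal P_k(\alpha)$ for large $k$. The claim gives (ii).

The last assertion follows because there are continuum many sets of primes modulo finite differences. ∎

Theorem 4.2.2 already shows that the nerve functor is not full. This failure also occurs for maps out of a finite graph.

**Theorem 4.2.3.** *There are an integer $k$, a graph $H$ all of whose $A$-groups are finite, and a map $|O_k|\to|H|$ that is not induced by any morphism of $\mathrm{Ho}(\mathrm{Graph})$.*

*Proof.* By Lemma 2.3.1 and Theorem 2.1.2, there is a map $\psi:|O_k|\to D$, for some $k$, such that $\psi\iota$ generates $\pi_2(D)$. By Proposition 2.3.2 (i), applied to the finite partial products, there is a graph $H$ with $|H|\simeq\prod_pT_p$. Let $\vartheta:|O_k|\to|H|$ have components $c_p\psi$.

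Suppose that $\vartheta=|u|$. The germ of $\iota$ consists of the maps $|\chi|:|O_{k'}|\to|O_k|$. The germ of $\vartheta\iota$ is trivial, because $\pi_2(|H|)=0$. By Lemma 4.1.3, there is therefore a $k'$ such that $c_p\psi|\chi|$ is null-homotopic for every $p$. This contradicts Lemma 4.2.1 when $p\ge k'$. ∎

### 4.3. Maps with the same nerve

We need one further result from the literature. Let $PH$ be the graph of paths $\mathbb Z\to H$ that are eventually constant in both directions, with pointwise adjacency. Graphs form a fibration category in which $PH$ is a path object for $H$ [8, §5]. By Brown's description of the homotopy category [7, Theorem 1], two graph maps $f,g:G\to H$ agree in $\mathrm{Ho}(\mathrm{Graph})$ if and only if there are a weak equivalence $w:G'\to G$ and a graph map $G'\to PH$ with ends $fw$ and $gw$.

**Theorem 4.3.1.** *There are maps $f,g:G\to H$ of countable graphs such that $|f|\simeq|g|$, but $f\ne g$ in $\mathrm{Ho}(\mathrm{Graph})$.*

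*Proof.* For $p\geq5$, let $T'_p$ be the Postnikov section in degree $n(p,p)+2$ of the $5$-connected cover of $S^5_{(p)}$. It is $2p$-connected, and its homotopy groups are finite $p$-groups. There is a fibration sequence
$$P_{n(p,p)}\Omega^2S^5_{(p)}\longrightarrow K(\mathbb Z_{(p)},3)\xrightarrow{\ c'_p\ }\Omega T'_p.\tag{1}$$
Put $T^{(i)}=\prod_{j<i}T'_{p_j}$ and $T=\bigcup_iT^{(i)}$. Then $T$ is weakly equivalent to $\prod_pT'_p$.

Let $E_i$ be the homotopy fibre of the map $\mathbb CP^\infty\to K(\Lambda_i,4)$ given by the square of the generator. Let $E$ be the mapping telescope of $E_1\to E_2\to\cdots$, filtered by its finite subtelescopes. We use a tilde for principal circle bundles pulled back from $\mathbb CP^\infty$. Thus $\widetilde E_i\simeq K(\Lambda_i,3)$ and $\widetilde E\simeq K(\mathbb Q,3)$.

Define $\tilde f:\widetilde E\to T$ as follows. Its $T'_{p_j}$-component is constant except on the $j$-th cylinder $\widetilde E_j\times[0,1]$ of the telescope. On that cylinder, it sends $(x,s)$ to the point at time $s$ on the loop $c'_{p_j}(x)$. Let $\tilde g:\widetilde E\to T$ be constant. Since $K(\mathbb Q,3)$ has no reduced mod $p$ homology for any $p$, we have $\tilde f\simeq\tilde g$.

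Let $\mathcal L$ denote the free loop space. Put $W_i=\mathcal LT^{(i)}\times_{S^1}ES^1$ and $W=\bigcup_iW_i$. A map $\widetilde E\to T$ corresponds to an equivariant map $\widetilde E\to\mathcal LT$, and so gives a map $E\to W$. In this way, $\tilde f$ and $\tilde g$ give homotopic, filtration preserving maps $E\to W$. After passing to CW models, Proposition 2.3.2 (ii) realizes them by graph maps $f,g:G\to H$, and $|f|\simeq|g|$.

Suppose that $f=g$ in $\mathrm{Ho}(\mathrm{Graph})$, and choose $w:G'\to G$ and $G'\to PH$ as above. Represent a generator of $\pi_2(|G'|)\cong\mathbb Z$ by a graph map $O_k\to G'$. Since $O_k$ is finite, its images in $G$ and $PH$ lie in $G_i$ and $PH_i$ for some $i$. The pair $(|PH|,|PH_i|)$ deformation retracts onto $(|H|,|H_i|)$.

We thus obtain a map $\psi:|O_k|\to E_i$, with $\psi\iota$ a generator of $\pi_2(E_i)$, and a homotopy between the two maps $E\to W$. The restriction of this homotopy along $\psi$ can be deformed into $W_i$, keeping its ends fixed.

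Let $\tilde\psi:\widetilde O\to\widetilde E_i$ be the induced map of circle bundles. Lift the homotopy to circle bundles, and evaluate free loops at their starting points. This gives a null-homotopy of $\tilde f$ whose restriction along $\tilde\psi$ can be deformed into $T^{(i)}$, keeping its ends fixed.

Choose $j\ge i$ with $p=p_j\ge k$, and consider the $T'_p$-component of this null-homotopy. Before and after the $j$-th cylinder, the $T'_p$-component of $\tilde f$ is constant. On these two parts of the telescope, the null-homotopy therefore defines maps to $\Omega T'_p$. The map on the later part is null-homotopic, because that part is a $K(\mathbb Q,3)$. Crossing the cylinder changes the map by the loop $c'_p$. Hence the map on the earlier part is homotopic to $c'_p$ or its inverse.

On the other hand, the pullback of this last map along $\tilde\psi$ is null-homotopic, because $j\ge i$. By (1), the composite $\widetilde O\to\widetilde E_i\to K(\mathbb Z_{(p)},3)$ then lifts to $P_{n(p,p)}\Omega^2S^5_{(p)}$. Since the Hopf map generates $\pi_3(E_i)\cong\Lambda_i$, this lift has a primitive composite with $\tilde\iota$. This contradicts Theorem 3.4.2 (ii). ∎

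### 4.4. Concluding remarks

The graphs in Theorem 4.2.2 are infinite, and they have $A_2\cong\mathbb Q$. We do not know whether this can be avoided.

**Question 4.4.1.** Are two finite graphs with homotopy equivalent nerves necessarily isomorphic in $\mathrm{Ho}(\mathrm{Graph})$?

Germs can be defined in every degree, although we have used only degree $2$. They show that a graph provides more than a space: it also provides a way of extending maps from spheres over the nerves of grid spheres.

**Problem 4.4.2.** Describe $\mathrm{Ho}(\mathrm{Graph})$ as a category of spaces equipped with additional structure of this kind.

By [9], each complex $C_{n,k}$ agrees with the nerve of some graph in any prescribed finite range of degrees. Corollary 3.4.3 shows that, for $k=3$, no single graph works in all degrees. This limits the form that an answer to [11, Problem 4.3.2] can take.
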